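\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\tX}{\tilde X}
\newcommand{\gw}[1]{\langle #1\rangle}

\begin{document}

\title[Blow-up formulae and symplectic Fano manifolds]{Blow-up formulae and symplectic Fano manifolds\\ in dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a symplectic blow-up of a compact K\"ahler threefold with $b_2=1$ can be deformed to a monotone symplectic manifold, then its center is symplectically isotopic to an algebraic one, and the blow-up is deformation equivalent to a Fano threefold. No group action is assumed. As a consequence, a connected symplectic surface in $\mathbb{CP}^3$ with a tubular neighborhood of capacity greater than $1/4$ is isotopic to an algebraic curve of one of twelve types. The proof rests on blow-up formulae for Gromov-Witten invariants, in genus zero and in high genus, whose centers need not be holomorphic.
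\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gromov-Witten theory makes the curves of birational geometry visible to symplectic topology. Ruan \cite{R} proposed to use it to carry Mori's program over to symplectic manifolds, and Hu, Li and Ruan \cite{HLR} showed that uniruledness is preserved by symplectic blow-up and blow-down. The basic objects of such a program are the symplectic Fano, or \emph{monotone}, manifolds, on which $c_1$ is a positive multiple of the symplectic class.

In real dimension four, every monotone manifold is diffeomorphic to a del Pezzo surface \cite{OO}. Fine and Panov \cite{FP1} found non-K\"ahler examples in dimension twelve and above, and they asked whether every monotone six-manifold is algebraic \cite{FP2}. The classification results in dimension six known to us all assume a Hamiltonian group action; see \cite{LP,Ch,CK} and the references there.

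Most Fano threefolds are blow-ups of simpler ones \cite{MM}, so blow-ups are a natural place to look for a counterexample. Here symplectic geometry offers far more centers than algebraic geometry. For example, $\bP^3$ contains symplectic surfaces of degree one and arbitrarily large genus, and blowing them up makes $c_1^3$ arbitrarily large. To decide which of these manifolds are monotone, one needs blow-up formulae for centers that are not holomorphic.

Hu \cite{H} proved such formulae in genus zero, for curve classes of low multiplicity along the center. He, Hu, Ke and Qi \cite{HHKQ} treated multiplicity one in all genera in dimension six, when the center is a point or a curve on which $c_1$ is positive. For algebraic centers, Gathmann \cite[Example 9.1]{Ga} derived the classical secant formulae for space curves from the associativity equations, Ciolli \cite{Ci} used these equations on Fano blow-ups, and Iritani \cite{Ir} proved a general decomposition of quantum cohomology. The present paper computes invariants of higher multiplicity, and high genus invariants for centers on which $c_1$ is not positive. With these we answer the question of Fine and Panov for all blow-ups of K\"ahler threefolds with $b_2=1$.

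In what follows $(X,\omega)$ is a closed connected symplectic six-manifold. A \emph{curve} is a closed connected embedded symplectic surface. A \emph{center} is a nonempty finite disjoint union $Z$ of points and curves. We write $p:\tX\to X$ for the symplectic blow-up along $Z$, $E$ for the exceptional divisor, and $e$ for the class of a line in a fiber of $E\to Z$.

When $X$ is a Fano threefold with $b_2=1$, we let $H$ be the ample generator and put
$$[\omega]=H,\qquad c_1(X)=rH,\qquad N=H^3 .$$
Then $X$ is $\bP^3$ if $r=4$, the quadric $Q$ if $r=3$, and a del Pezzo threefold $V_N$ with $1\le N\le5$ if $r=2$. Otherwise $r=1$. A curve has \emph{type} $(d,g)$ if it has $H$-degree $d$ and genus $g$.

\begin{theorem}\label{main}
Let $X$ be a compact K\"ahler threefold with $b_2(X)=1$, and let $Z\subset X$ be any symplectic center. The following are equivalent.
\begin{itemize}
\item[(a)] $\tX$ is deformation equivalent to a monotone symplectic manifold.
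\item[(b)] $X$ is Fano, and $\gw{\ }^{\tX}_{0,A}=0$ for every $A\ne0$ with $c_1(A)=0$.
\item[(c)] $X$ is Fano, and $Z$ is isotopic through symplectic submanifolds to an algebraic submanifold whose blow-up is a Fano threefold.
\end{itemize}
For a single curve, these conditions hold exactly for the following types:
\begin{equation}\label{list}
\begin{array}{l|l}
\bP^3&(1,0),(2,0),(3,0),(3,1),(4,0),(4,1),(5,1),(5,2),(6,3),(6,4),(7,5),(9,10)\\
Q&(1,0),(2,0),(3,0),(4,0),(4,1),(5,1),(6,2),(8,5)\\
V_5&(1,0),(2,0),(3,0),(5,1)\\
V_4&(1,0),(2,0),(4,1)\\
V_3&(1,0),(3,1)\\
V_2&(2,1)\\
V_1&(1,1)
\end{array}
\end{equation}
The remaining centers for which they hold are:
\begin{itemize}
\item in $\bP^3$: a point; a point and a curve of type $(1,0)$, $(2,0)$ or $(3,1)$; a curve of type $(1,0)$ and a curve of type $(1,0)$, $(2,0)$, $(3,0)$ or $(4,1)$; three curves of type $(1,0)$;
\item in $Q$: one or two points; two curves, each of type $(1,0)$ or $(2,0)$.
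\end{itemize}
\end{theorem}

For all other curves, the size of the blow-up is bounded. The bound is sharp in every degree once the genus is large.

\begin{theorem}\label{size}
Let $X$ be a Fano threefold with $b_2=1$, and let $\tX$ be its blow-up along a curve whose type $(d,g)$ is not listed in \eqref{list}. Then the class of every symplectic form in the deformation class of $\tX$ is a positive multiple of
$$H-\varepsilon E\qquad\text{with}\qquad 0<\varepsilon<1/r .$$
If $d^2<rN(2g-2)$, every such $\varepsilon$ occurs.
\end{theorem}

A \emph{tube of capacity $c$} around a curve $C$ is an open neighborhood with a Hamiltonian $\bR/\bZ$-action which fixes $C$ and is free elsewhere, and whose moment map is a proper map onto $[0,c)$ vanishing exactly on $C$. Every curve has a tube of small capacity. A large tube forces the curve to be algebraic up to isotopy.

\begin{corollary}\label{tube}
In a Fano threefold with $b_2=1$, a curve with a tube of capacity greater than $1/r$ is symplectically isotopic to an algebraic curve of a type listed in \eqref{list}.
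\end{corollary}

When $X$ is not Fano, the obstruction comes from high genus. The following closed formulae complement \cite[Theorem 1.4]{HHKQ} and need no K\"ahler hypothesis. We write $[C]$ also for the pull-back $p^![C]\in H_2(\tX,\bZ)$.

\begin{theorem}\label{high}
Suppose that $c_1(X)=-b[\omega]$ with $b\ge0$. Let $C$ be a curve of genus $g$ in the center, let $e$ be the class of the fiber over a point of $C$, and put $\kappa=\int_Cc_1(X)$.
\begin{itemize}
\item[(1)] If $b>0$, then $\gw{\ }^{\tX}_{g,\,[C]-\kappa e}=(-1)^{g-1+\kappa}$.
\item[(2)] If $b=0$ and $g\ge2$, then for every $n\ge1$,
$$\gw{e}^{\tX}_{n(g-1)+1,\;n[C]+e}=(-1)^{n(g-1)}\cdot\#\{\text{subgroups of index $n$ in }\pi_1(C)\}.$$
\end{itemize}
No blow-up of $X$ along a center is deformation equivalent to a monotone manifold.
\end{theorem}

The idea of the proof is that a monotone manifold has no holomorphic curves with $c_1=0$. On the blow-up of a Fano threefold along $C$, the corresponding invariants are the virtual numbers $n_k$ of rational curves of degree $k$ meeting $C$ in $rk$ points. We obtain a triangular recursion for them, valid for every symplectic curve. The equations $n_1=n_2=n_3=0$ then single out the list of Mori and Mukai, and Gromov's $h$-principle supplies the isotopy. The full question of Fine and Panov is not settled here. In particular, we do not treat blow-ups of general threefolds with $b_2>1$.

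Section 2 collects the results that we quote. Theorem \ref{high} is proved in Section 3, and the genus zero recursion in Section 4. Section 5 contains the proof of Theorem \ref{main}, and Section 6 those of Theorem \ref{size} and Corollary \ref{tube}.

\section{Preliminaries}

We identify homology with cohomology by Poincar\'e duality. Degrees of classes and dimensions of moduli spaces are complex. On a six-manifold, a primary invariant $\gw{\alpha_1,\dots,\alpha_j}_{g,A}$ vanishes unless
$$\sum_i(\deg\alpha_i-1)=c_1(A).$$
If it is nonzero and $A\neq0$, then $A$ is represented by a $J$-holomorphic curve whenever $J$ is tamed by a form in the deformation class. For projective manifolds, the symplectic and algebraic invariants agree \cite{LT}.

\subsection*{Blow-ups}
Choose a complex structure on $Z$, a holomorphic structure on its normal bundle, and a tubular neighborhood. These give an $\omega$-tame almost complex structure which is integrable near $Z$. Blowing up, we obtain an almost complex structure $\tilde J$ on $\tX$ for which $p$ is holomorphic. Let $\eta$ be a closed form in the class $-E$ which is positive on the fibers of $E\to Z$. For small $\epsilon>0$, the form $p^*\omega+\epsilon\eta$ tames $\tilde J$ and lies in the deformation class of the symplectic blow-up. This class depends only on the symplectic isotopy class of $Z$.

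Blowing up a point changes $c_1^3$ by $-8$. Blowing up a curve $C$ of genus $g$ changes it by $2g-2-2\int_Cc_1(X)$.

\subsection*{Degeneration}
For a component $W$ of $Z$, let $P_0=\bP(N_W\oplus\cO)$, and let $P$ be the blow-up of $P_0$ along the zero section. Let $D$ denote the divisor at infinity in either space. Symplectic cutting along $Z$ degenerates $X$ to $\tX$ with the spaces $P_0$ attached. Cutting along $E$ degenerates $\tX$ to $\tX$ with the spaces $P$ attached. In both cases $E$ is glued to $D$. We call $\tX$ the \emph{outer} piece and the others the \emph{inner} pieces.

The degeneration formula \cite{LR,Li} expresses an absolute invariant as a sum of products of an outer and an inner relative invariant, with possibly disconnected domains. The two factors have the same partition $\mu$ of contact orders and carry dual relative insertions, whose degrees add up to $2\ell(\mu)$. If both domains are nonempty, then $\mu\ne\emptyset$. Without absolute markings, a relative moduli space in class $B$ has virtual dimension
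\begin{equation}\label{vdim}
c_1(B)-|\mu|+\ell(\mu).
\end{equation}

Suppose that $W$ is a curve and $\kappa=\int_Wc_1(X)$. Then $H_2(P)$ has the basis $[W],f,e$, where $f$ is the class of a line in a fiber of $P_0$. On this basis $c_1$ takes the values $\kappa,3,1$, and $D$ takes the values $0,1,0$.

\subsection*{Isotopy of centers}

\begin{lemma}\label{isotopy}
Let $X$ be simply connected. Suppose that the components of two centers can be matched so that points correspond to points, and curves to curves of the same genus and integral homology class. Then the centers are isotopic through symplectic submanifolds.
\end{lemma}

\begin{proof}
Points are handled by general position. By Moser's theorem, the two unions of curves are the images of isosymplectic embeddings of one surface $\Sigma$. The embeddings are homotopic because $\pi_1(X)=1$. They are therefore smoothly isotopic, since $6\ge2\cdot2+2$.

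The space of isosymplectic linear maps $\bR^2\to\bR^6$ is homotopy equivalent to $S^5$. Its inclusion in the space of injective maps is equivalent to a section of the $S^4$-bundle $V_2(\bR^6)\to S^5$. The homotopy fiber of this inclusion is $\Omega S^4$, which is $2$-connected. Since $\Sigma\times[0,1]$ has real dimension three, the smooth isotopy lifts to a path of formal isosymplectic embeddings with the given ends. In real codimension at least four, Gromov's parametric $h$-principle deforms such a path, relative to its ends, to a path of isosymplectic embeddings; see \cite[3.4.2]{Gr} and \cite[12.1]{EM}.
\end{proof}

\subsection*{Fano threefolds}
Let $X$ be Fano with $b_2=1$. Then $X$ is simply connected, $H_2(X,\bZ)=\bZ l$ with $H\cdot l=1$, and $|-K_X|$ contains a smooth K3 surface \cite{IP}. By \cite{MM}, each center listed in Theorem \ref{main} has an algebraic representative whose blow-up is Fano.

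We need the following genus zero invariants of $X$. Those of $\bP^3$ and $Q$ are classical, and the others are recorded in \cite{Go}.
\begin{itemize}
\item For $\bP^3$: $\gw{pt,pt}_l=1$ and $\gw{l,l,l,l}_l=2$.
\item For $Q$: $\gw{l,pt}_l=1$ and $\gw{pt,pt,pt}_{2l}=1$.
\item For $r=1$: both $\gw{l}_l$ and $\gw{pt}_{2l}$ are positive.
\item For $V_N$:
\end{itemize}
$$
\begin{array}{l|ccccc}
N&1&2&3&4&5\\ \hline
\lambda=\gw{pt}_l&60&12&6&4&3\\
\theta=\gw{l,l}_l&312&20&5&2&1\\
\gamma=\gw{pt,pt}_{2l}&1800&36&6&2&1
\end{array}
$$

\section{Formulae for high genus invariants}

Let $C$ be a curve of genus $g$ with $\kappa=\int_Cc_1(X)$. Its normal bundle has degree $\nu=2g-2+\kappa$. We first compute on the model $P$, and then compare $P$ with $\tX$. The symbol $e^{\times j}$ stands for $j$ insertions of the class $e$.

\begin{lemma}\label{model}
If $j\ge0$ and $2j>\kappa$, then
$$\gw{e^{\times j}}^P_{g,\,[C]+(j-\kappa)e}=(-1)^{g-1+\kappa}.$$
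\end{lemma}

\begin{proof}
The space $P$ is a Hamiltonian fibration over $C$. Its fiber $F$ is the blow-up of $\bP^2$ at a point. A stable map of genus $g$ and degree one over $C$ is a section with rational trees attached in fibers. So the invariants in question are the section counts of this fibration.

Let $t,q$ be the Novikov variables of $f,e$, and put $x=f-e$. The small quantum cohomology of $F$ satisfies
$$x^2=qe,\qquad ef=t/q,\qquad xf=pt .$$
Hence it is generated by $x$, subject to $x^3(x+q)=qt$. Its quantum Euler class is
$$\Delta=2pt+f^2-e^2=x^2(3+4x/q).$$
The integral $\int_Fa$ is the sum of the values of $a/\Delta$ at the four roots of this relation.

Section counts obey the gluing law for fiber sums; see \cite{RT,Se} and \cite[Chapter 11]{MS}. The trivial fibration over $C$ gives the functional $a\mapsto\int_Fa\Delta^g$. An insertion supported in a fiber acts by quantum multiplication. Fiber sum with a fibration over $\bP^1$ acts by its Seidel element.

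For the fibration over $\bP^1$ associated with the normal bundle $\cO(-1)\oplus\cO$, the Seidel element is $x$, with the class of the zero section as reference. Indeed, the sections in that class sweep out the toric divisor $x$, and there are no corrections since $F$ is Fano \cite{MT}. The fibration $P$ is the fiber sum of $F\times C$ with the $(-\nu)$-th power of this one. Therefore
$$
\sum_{a,a'}\gw{e^{\times j}}^P_{g,\,[C]+af+a'e}\,t^aq^{a'}
=\int_Fx^{-\nu}e^j\Delta^g
=q^{-j}\sum_{x^3(x+q)=qt}x^{2j-\kappa}\Big(3+\frac{4x}{q}\Big)^{g-1}.
$$
This is a Laurent polynomial in $t$ and $q$. As $t\to0$, three roots tend to $0$, and their contributions vanish because $2j>\kappa$. The fourth root tends to $-q$. So the coefficient of $t^0$ is $(-1)^{g-1+\kappa}q^{j-\kappa}$.
\end{proof}

\begin{lemma}\label{local}
Let $A=n[C]+(j-n\kappa)e$ with $n\ge1$. Then
$$\gw{e^{\times j}}^{\tX}_{h,A}=\gw{e^{\times j}}^P_{h,A}$$
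in each of the following cases.
\begin{itemize}
\item[(i)] $c_1(X)=-b[\omega]$ with $b\ge0$, and $j-n\kappa>0$.
\item[(ii)] $X$ is Fano with $b_2=1$ and $r\le2$, the center $Z=C$ has type $(1,0)$, and $(h,n,j)=(0,1,2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Cut $\tX$ along $E$, and cut $P$ along its own exceptional divisor. In both cases the inner piece over $C$ is a copy of $P$, and we place the insertions there.

The inner domain over $C$ cannot be empty, because either there are insertions or $A$ has nonzero intersection with the exceptional divisor over $C$. The terms with empty outer domain are the same in the two degeneration formulae. It remains to show that the terms with $\mu\ne\emptyset$ vanish.

For such a term, let $B$ be the image of the outer class in $X$, respectively in $P_0$. In the first case $\omega(B)>0$, since the outer class has positive area. In the second case $D\cdot B=0$, so $B$ is a multiple of $[C]$, and this multiple is positive for the same reason. By \eqref{vdim}, the outer virtual dimension is at most
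$$c_1(B)-2|\mu|+\ell(\mu)\le c_1(B)-|\mu| .$$
In case (i) we have $c_1(B)\le0$, so this is negative.

In case (ii) we must have $B=[C]$. Then every inner component lies in a fiber of $P\to C$. Represent the two insertions in different fibers. This forces at least two inner components, so $|\mu|\ge2\ge c_1(B)$. Thus the outer virtual dimension is at most zero, and all inner relative insertions are point classes of $D$. Choose these points away from the two fibers. Then no inner component can meet an insertion, and the term vanishes.
\end{proof}

\noindent{\bf Proof of Theorem \ref{high}:} Part (1) follows from Lemmas \ref{local} and \ref{model} with $n=1$ and $j=0$.

For part (2), put $h=n(g-1)+1$. By Lemma \ref{local} we may compute on $P$. Consider a stable map of genus $h$ and degree $n$ over $C$. A component of degree $n_i>0$ has genus at least $n_i(g-1)+1$. So there is exactly one such component, it is an unramified cover $\pi:C'\to C$, and the rest of the domain consists of rational trees.

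The moduli space is therefore the disjoint union, over connected unramified covers of degree $n$, of the quotients
$$\big[\,\overline{\mathcal M}_{h,1}(\pi^*P,[C']+e)\,/\operatorname{Aut}\pi\,\big].$$
The obstruction theories agree because $\pi^*P\to P$ is \'etale. The cohomology class $e$ pulls back to $ne$. By Lemma \ref{model} for $C'$, the cover $\pi$ contributes $(-1)^{h-1}n/|\operatorname{Aut}\pi|$. The number $n/|\operatorname{Aut}\pi|$ counts the subgroups in the conjugacy class defined by $\pi$. This proves (2).

Now suppose that $\tX$ deforms to a monotone manifold, so that $c_1(\tX)^3>0$. Since $c_1(X)^3\le0$, the center contains a curve. If $b>0$, part (1) gives a holomorphic curve with $c_1=0$, which is impossible. If $b=0$, positivity of $c_1(\tX)^3$ requires a curve of genus at least two in the center. Part (2) then gives holomorphic curves in an unbounded set of classes, all with $c_1=1$ and hence of equal area. This is also impossible, because the integral of a fixed two-form over a holomorphic curve is bounded by a constant times its area. \qed

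\section{Formulae for genus zero invariants}

All invariants from now on have genus zero, and we omit the genus. The first lemma is essentially contained in \cite{H,HHKQ}. We repeat the argument because we need it without insertions.

\begin{lemma}\label{compare}
Let $p:\tilde Y\to Y$ be the blow-up of a closed symplectic six-manifold along $W$, where $W$ is a point or a curve with $\kappa=\int_Wc_1(Y)>0$. Let $A\ne0$, and let $\alpha$ be a possibly empty list of classes in $H^4(Y)$ or $H^6(Y)$. Then
$$\gw{p^*\alpha}^{\tilde Y}_{p^!A}=\gw{\alpha}^Y_A .$$
If $W$ is a point or $\kappa\ge2$, then also
$$\gw{p^*\alpha}^{\tilde Y}_{p^!A-e}=\gw{[W],\alpha}^Y_A .$$
\end{lemma}

\begin{proof}
Put $a=0$ for the first identity and $a=1$ for the second. Apply the degeneration formula to both sides, placing $\alpha$ in the outer piece and $[W]$ in the inner piece.

Suppose that $W$ is a curve, and let $n\ge0$ be the degree of the inner domain over $W$. On both sides, \eqref{vdim} shows that the inner relative insertions must have total degree $n\kappa+2|\mu|+\ell(\mu)-a$. If the outer domain is empty, then $\mu=\emptyset$, $n\ge1$ and $n\kappa=a$, which the hypotheses exclude. In general the total degree is at most $2\ell(\mu)$, so
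$$n\kappa+2|\mu|-\ell(\mu)\le a .$$
If $W$ is a point, the outer domain is again nonempty, and the corresponding inequality is $3|\mu|-\ell(\mu)\le2a$.

For $a=0$ it follows that the inner domain is empty. For $a=1$ it follows that $\mu=(1)$, that the inner curve is a line in a fiber, and that its relative insertion is a point of $D$. The inner invariant counts the unique line joining this point to $W$, so it equals $1$ on both sides. In each case the two sides reduce to the same relative invariant of $(\tilde Y,E)$.
\end{proof}

For the rest of this section, $X$ is Fano with $b_2=1$ and $Z=C$ is a curve of type $(d,g)$. Put
$$s=g-1,\qquad \nu=rd+2s .$$
The even cohomology of $\tX$ has the basis $1,H,E,l,e,pt$. We have $c_1(\tX)=rH-E$ and
$$H^2=Nl,\quad HE=de,\quad E^2=-dl+\nu e,\quad Hl=pt,\quad Ee=-pt,\quad He=El=0 .$$

Given homogeneous insertions and an integer $k$, exactly one class $kl-me$ satisfies the dimension condition. We write $\gw{\cdots}_k$ for the invariant in that class and extend multilinearly. By the divisor equation, the two-point invariants of degree $k$ reduce to ten numbers:
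$$
u=\gw{pt,pt}_k,\quad t_a=\gw{a,pt}_k,\quad w=\gw{pt}_k,\quad m_{aa'}=\gw{a,a'}_k,\quad\sigma_a=\gw{a}_k,\quad n_k=\gw{\ }_k,
$$
where $a,a'\in\{l,e\}$. The last one belongs to the class $k(l-re)$, on which $c_1$ vanishes.

Let $a,b$ be classes of degrees $\alpha,\beta\ge1$. Put $A_{i,\alpha}=il-(ri+1-\alpha)e$, regarded as a class in $H^4(\tX)$, and define
\begin{equation}\label{source}
R(a,b)=\sum_{\substack{i+j=k\\ i,j\ge1}}\big(j(\alpha-1)-i\beta\big)\gw{a}_i\,\gw{A_{i,\alpha},b}_j,
\qquad \Phi(a,b)=R(a,b)-R(b,a).
\end{equation}
These numbers involve only degrees less than $k$. They vanish for $k=1$.

\begin{lemma}\label{recursion}
Let $k\ge1$, $\rho=rk$ and $\delta=2(d+ks)$. The invariants of degree $k$ satisfy
\begin{equation}\label{rec}
\begin{aligned}
(\rho-4)\,u&=-\Phi(l,pt),\\
k\,t_e&=ku+\Phi(e,pt),\\
(\rho-3)N\,t_l&=kd\,t_e-\Phi(H,pt),\\
k(\rho-2)\,w&=kd\,t_l-(\delta+d)t_e+\Phi(E,pt),\\
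k\,m_{le}&=k\,t_l-(\rho-3)t_e-\Phi(l,e),\\
\delta\,m_{ee}&=kd\,m_{le}-k(\rho-2)w+\Phi(E,e),\\
(\rho-2)N\,m_{ll}&=kd\,m_{le}+k(\rho-2)w-\Phi(H,l),\\
k^2\sigma_e&=k^2w+kd\,m_{ee}-(\rho-2)N\,m_{le}-\Phi(H,e),\\
k(\rho-1)\,\sigma_l&=kd\,m_{ll}-\delta\,m_{le}-(\rho-2)^2w+\Phi(E,l),\\
k^2\rho\,n_k&=\big(k^2d-(\rho-1)^2N\big)\sigma_l+k\big(2(\rho-1)d-k\nu\big)\sigma_e-\Phi(H,E).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Use the almost complex structure $\tilde J$. Since $p$ is holomorphic, there are no curves with $k<0$, and those with $k=0$ lie in fibers of $E\to C$. The fibers are regular and sweep out $E$, so $\gw{e}_e=-1$ and $\gw{l}_e=0$. A two-point invariant in a class $je$ with $j\ge2$ needs a point insertion or two insertions from $H^4$. It vanishes, because no fiber meets general representatives of these classes.

Set the Novikov variable of $e$ equal to $1$. This loses nothing, by the dimension condition. Let $\circ$ be the part of the quantum product with $k=0$. Then $H\circ a=Ha$, and
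$$E\circ H=de,\qquad E\circ E=-dl+\nu e+E,\qquad E\circ e=e-pt,\qquad E\circ l=E\circ pt=0 .$$

Associativity gives $\int(H*a)(E*b)=\int(E*a)(H*b)$. Odd classes do not enter, by parity. The part of degree $k$ reads
\begin{equation}\label{wdvv}
k\gw{a,E\circ b}_k-k\gw{E\circ a,b}_k+\gw{E,Ha,b}_k-\gw{E,a,Hb}_k+\Psi(a,b)=0,
\end{equation}
where
$$\Psi(a,b)=\sum\big(j\,c_1(A_1)-i\,c_1(A_2)\big)\gw{a,T}_{A_1}\gw{T^\vee,b}_{A_2}.$$
Here $A_1,A_2$ have degrees $i,j\ge1$ with $i+j=k$, and $T,T^\vee$ run over dual bases. We used $E=rH-c_1$ to rewrite the coefficient $i(E\cdot A_2)-j(E\cdot A_1)$.

By the unit axiom, only $\deg T=1$ and $\deg T=2$ contribute. If $\deg T=1$, then $A_1=A_{i,\alpha}$, $c_1(A_1)=\alpha-1$ and $c_1(A_2)=\beta$. Moreover $\sum_T\gw{a,T}_{A_1}T^\vee=\gw{a}_i\,A_1$. These terms give $R(a,b)$. By symmetry, the terms with $\deg T=2$ give $-R(b,a)$. Thus $\Psi=\Phi$. Each line of \eqref{rec} is now equation \eqref{wdvv} for the pair $(a,b)$ displayed in that line, simplified by the divisor equation.
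\end{proof}

The system \eqref{rec} is triangular. If one of the leading factors $\rho-4,\dots,\rho-1$ vanishes, then the unknown in that line belongs to the class $kl$. By Lemma \ref{compare}, it is an invariant of $X$.

The factor $\delta$ vanishes only when $g=0$ and $k=d$. We shall meet this case only for $d=1$ and $r\le2$. Then Lemmas \ref{local}(ii) and \ref{model} give the missing value in degree one:
\begin{equation}\label{line}
m_{ee}=(-1)^{r-1}.
\end{equation}

\section{Monotone blow-ups}

Call a center in a Fano threefold with $b_2=1$ \emph{admissible} if it satisfies condition (b) of Theorem \ref{main}. A single curve is admissible exactly when all $n_k$ vanish. We first impose $n_1=n_2=0$, one index at a time.

If $n_1=0$, then \eqref{source} for $k=2$ becomes
\begin{equation}\label{source2}
\begin{gathered}
\Phi(a,pt)=-2\sigma_a\big(t_l-(r-1)t_e\big)\qquad(a=l,e),\\
\Phi(H,pt)=-w\big(\sigma_l-(r-2)\sigma_e\big),\qquad\Phi(E,pt)=(r-1)\Phi(H,pt),\\
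\Phi(l,e)=\sigma_e\big(m_{ll}-(r-1)m_{le}\big)-\sigma_l\big(m_{le}-(r-1)m_{ee}\big).
\end{gathered}
\end{equation}
The invariants on the right have degree one. The other five values of $\Phi$ in \eqref{rec} vanish.

\begin{lemma}\label{index1}
If $r=1$, no curve is admissible.
\end{lemma}

\begin{proof}
In degree one, $\sigma_l=\gw{l}^X_l>0$. The system \eqref{rec} gives $u=t_e=t_l=w=m_{le}=0$, and then
$$\delta\,m_{ee}=0,\qquad\sigma_e=d\,m_{ee},\qquad n_1=d\sigma_l-\nu\sigma_e .$$
If $(d,g)\ne(1,0)$, then $n_1=d\sigma_l>0$. Otherwise $\nu=-1$, and \eqref{line} gives $n_1=\sigma_l+1>0$.
\end{proof}

\begin{lemma}\label{index2}
An admissible curve in $V_N$ is listed in \eqref{list}, or has type $(8,5)$ with $N=5$.
\end{lemma}

\begin{proof}
In degree one, \eqref{rec} gives
$$u=t_e=t_l=m_{le}=0,\qquad w=\lambda,\qquad m_{ll}=\theta,\qquad\sigma_l=\theta d,\qquad\sigma_e=\lambda+d\,m_{ee}.$$
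For type $(1,0)$, equation \eqref{line} yields $n_1=\frac12\theta(1-N)+\lambda-1$. This equals $59,1,0,0,0$ for $N=1,\dots,5$. For every other type, $m_{ee}=0$ and
$$n_1=\tfrac12\theta y-\lambda s,\qquad\text{where } y=d(d-N).$$
For type $(2,0)$, this vanishes only when $N=4,5$.

Now exclude these two types and assume $n_1=0$. In degree two, \eqref{rec} and \eqref{source2} give
\begin{gather*}
u=t_e=m_{ee}=\gamma,\qquad t_l=\frac{(2\gamma+\lambda\theta)d}{N},\qquad M:=m_{le}=t_l-\frac{\gamma+\lambda\theta}{2},\\
2w=dM-(d+2s)\gamma,\qquad Nm_{ll}=2w+dM,\\
2\sigma_e=(d-N)M-2s\gamma,\qquad3\sigma_l=d\,m_{ll}-(d+2s)M-2w .
\end{gather*}
The last line of \eqref{rec} becomes
$$-48N\,n_2=(2d-3N)(10Ns-4y)M+\gamma\big((4d-9N)y+(8d^2-14Nd+18N^2)s-24Ns^2\big).$$
Substituting $s=\theta y/(2\lambda)$, we obtain $n_2=-y\,f_N(d)$, where
$$
\begin{array}{ll}
f_1=9(1684d^2-3914d+1725),\qquad&f_2=\frac16(187d^2-853d+750),\\[3pt]
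f_3=\frac1{48}(61d^2-411d+540),&f_4=\frac1{48}(7d^2-62d+108),\\[3pt]
f_5=\frac1{36}(d-3)(d-8).
\end{array}
$$
The polynomials $f_1,\dots,f_4$ have no integer roots. Hence $d=N$, or else $N=5$ and $d\in\{3,8\}$. The equation $n_1=0$ gives $g=1$, $0$ and $5$ respectively.
\end{proof}

\begin{lemma}\label{index3}
An admissible curve in $Q$ is listed in \eqref{list}, or has type $(4,5)$ or $(11,12)$.
\end{lemma}

\begin{proof}
We may assume that the type is neither $(1,0)$ nor $(2,0)$. In degree one,
\begin{equation}\label{Qone}
\begin{gathered}
u=t_e=m_{ee}=0,\qquad t_l=m_{le}=1,\qquad w=m_{ll}=d,\\
\sigma_e=d-2,\qquad\sigma_l=\tfrac12d(d-3)-s .
\end{gathered}
\end{equation}
It follows that $6n_1=(d-4)\big(d(d-5)-6s\big)$. There are two cases.

If $d=4$, then in degree two
\begin{gather*}
u=2-s,\qquad t_e=-s,\qquad t_l=-2s,\qquad w=\sigma_e=\tfrac12gs,\\
m_{le}=m_{ee}=-g,\qquad m_{ll}=\tfrac12g(s-2),\qquad\sigma_l=0 .
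\end{gather*}
So $n_2=-\frac16g(g-1)(g-5)$, and $g\in\{0,1,5\}$.

If $6s=d(d-5)$, then $d>2$. Put $M=\frac16(d-2)(d-3)(d-5)$. In degree two,
\begin{gather*}
u=\frac{d(d-2)}3,\qquad t_e=\frac{(d-2)(d-3)}3,\qquad t_l=\frac{d\,t_e}2,\qquad w=\frac{dM}{12},\qquad m_{le}=M,\\
m_{ee}=\frac{2M}{d-2},\qquad m_{ll}=\frac{dM}3,\qquad\sigma_e=\frac{(d-6)(d-8)M}{12(d-2)},\qquad\sigma_l=0 .
\end{gather*}
So $n_2=-\frac1{1296}\,d(d-3)(d-5)(d-6)(d-8)(d-11)$. The resulting types are $(3,0)$, $(5,1)$, $(6,2)$, $(8,5)$ and $(11,12)$.
\end{proof}

\begin{lemma}\label{index4}
An admissible curve in $\bP^3$ is listed in \eqref{list}, or has type $(7,8)$.
\end{lemma}

\begin{proof}
We may assume that the type is not $(1,0)$. In degree one,
\begin{equation}\label{Pone}
\begin{gathered}
u=t_e=m_{ee}=1,\qquad t_l=d,\qquad m_{le}=d-1,\qquad w=\tbinom{d-1}2-g,\\
m_{ll}=w+\tbinom d2,\qquad\sigma_e=w-d+2,\qquad\sigma_l=(d-2)\big(\tfrac13(d-1)(d-3)-g\big).
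\end{gathered}
\end{equation}
We obtain Cayley's formula for quadrisecants, as Gathmann \cite{Ga} did for algebraic curves:
$$n_1=\tfrac1{12}(d-2)(d-3)^2(d-4)-\tfrac12g(d^2-7d+13-g).$$
The number $d^2-7d+13$ is odd, so we can write $|2g-d^2+7d-13|=2z-1$ with an integer $z\ge1$. Completing the square gives
$$n_1=\binom z2-\binom{d-3}4 .$$

De Weger \cite{dW} and Pint\'er \cite{Pi} proved that the only integer solutions of $\binom z2=\binom x4$ with $z\ge2$ and $x\ge4$ are $(z,x)=(2,4),(6,6),(21,10)$. For $d=1,\dots,6$, the polynomial $\binom{d-3}4$ takes the values $5,1,0,0,0,0$. So $n_1=0$ leaves the types in \eqref{list} and five others:
$$(2,3),\quad(7,8),\quad(9,21),\quad(13,25),\quad(13,66).$$
For four of them, \eqref{rec} and \eqref{source2} give the following invariants in degree two.
{\footnotesize
$$
\begin{array}{c|rrrrrrrrr|r}
(d,g)&u&t_e&t_l&w&m_{le}&m_{ee}&m_{ll}&\sigma_e&\sigma_l&n_2\\ \hline
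(2,3)&0&-3&-6&6&-6&-8&8&7&-8&12\\
(9,21)&-105&-105&-427&357&-252&-90&-42&330&792&-858\\
(13,25)&825&525&3591&798&1776&300&9292&84&-272&-120\\
(13,66)&-1430&-1320&-6864&18018&-4620&-1176&16016&17304&77792&-189540
\end{array}
$$}%
In each row $n_2\ne0$.
\end{proof}

The four remaining types do satisfy $n_1=n_2=0$. They fail in degree three.

\begin{lemma}\label{connected}
Every admissible curve is listed in \eqref{list}.
\end{lemma}

\begin{proof}
By Lemmas \ref{index1}--\ref{index4}, four types remain. Their invariants of degree one are given by the formulae above. Those of degrees two and three are as follows.
{\footnotesize
$$
\begin{array}{lc|rrrrrrrrr|r}
&k&u&t_e&t_l&w&m_{le}&m_{ee}&m_{ll}&\sigma_e&\sigma_l&n_k\\ \hline
\bP^3,\ (7,8)&2&0&-8&-28&7&-18&-8&-28&6&8&0\\
&3&14&-16&-56&14&-52&-29&-56&9&0&7\\ \hline
Q,\ (4,5)&2&-2&-4&-8&10&-5&-5&5&10&0&0\\
&3&0&-20&-40&40&-30&-40&40&40&-30&40\\ \hline
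Q,\ (11,12)&2&33&24&132&66&72&16&264&10&0&0\\
&3&924&316&814&-132&12&51&-264&-27&0&-11\\ \hline
V_5,\ (8,5)&2&1&1&8&16&6&1&16&5&0&0\\
&3&44&25&40&-20&5&11&-10&-9&0&-4
\end{array}
$$}%
To allow the rows with $k=3$ to be checked directly from \eqref{rec}, we record the values of $\Phi$ given by \eqref{source}. In all four cases $\Phi(H,E)=0$.
{\footnotesize
$$
\begin{array}{l|rrrrrrrrr}
&(l,pt)&(e,pt)&(H,pt)&(E,pt)&(l,e)&(E,e)&(H,l)&(H,e)&(E,l)\\ \hline
\bP^3,\ (7,8)&-112&-90&168&588&132&-112&-112&-44&-336\\
Q,\ (4,5)&0&-60&240&600&90&-80&-80&-60&-200\\
Q,\ (11,12)&-4620&-1824&660&1650&510&1320&1320&570&3300\\
V_5,\ (8,5)&-88&-57&0&0&30&80&80&65&120
\end{array}
$$}%
Since $n_3\ne0$, none of the four types is admissible.
\end{proof}

\begin{lemma}\label{disconnected}
Every admissible center is listed in Theorem \ref{main}.
\end{lemma}

\begin{proof}
Let $Z$ be admissible. By the first identity of Lemma \ref{compare}, every nonempty union of components of $Z$ is admissible. In particular, every curve in $Z$ is listed in \eqref{list} and has $\kappa=rd\ge2$.

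The second identity of Lemma \ref{compare} then lets us exchange a component of $Z$ for an insertion. A point becomes $pt$, and a curve of degree $d$ becomes $dl$. Any invariant obtained in this way from one without insertions must vanish.

If $r\le2$, then $Z$ contains no point, because $\gw{pt}^X_{2l}\neq0$ for $r=1$ and $\lambda\ne0$ for $r=2$. Two curves in $V_N$ are excluded by $\theta\ne0$. This settles $r\le2$.

For $r\ge3$, let $C$ be a curve in $Z$, if there is one, and consider the degree one invariants of the blow-up along $C$ alone. If $Z$ contains a further curve, then $\sigma_l=0$. If it contains two further curves, then $m_{ll}=0$. If it contains a point, then $w=0$. The expressions for these three numbers in \eqref{Qone} and \eqref{Pone} also hold for type $(1,0)$, since their derivation does not involve $m_{ee}$.

Let $X=Q$. Since $w=m_{ll}=d\ne0$, a center containing a curve has no point and at most two curves. Among the types in \eqref{list}, $\sigma_l$ vanishes only for $(1,0)$ and $(2,0)$. Three points are excluded by $\gw{pt,pt,pt}_{2l}=1$.

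Let $X=\bP^3$. Two points, a point with two curves, and four curves are excluded by $\gw{pt,pt}_l=1$, $\gw{pt,l,l}_l=1$ and $\gw{l,l,l,l}_l=2$. Among the types in \eqref{list},
\begin{itemize}
\item $w=0$ only for $(1,0)$, $(2,0)$, $(3,1)$;
\item $m_{ll}=0$ only for $(1,0)$;
\item $\sigma_l=0$ only for $(1,0)$, $(2,0)$, $(3,0)$, $(4,1)$.
\end{itemize}

It remains to exclude two curves $C_1,C_2$ whose types both lie in $\{(2,0),(3,0),(4,1)\}$. By Lemma \ref{isotopy}, we may take them to be general translates of algebraic curves cut out by quadrics. A line meets each $C_i$ in a scheme of length at most two. Hence the stable maps in the class $l-2e_1-2e_2$ are exactly the proper transforms of the common bisecants.

The bisecants of $C_i$ form a surface in the Grassmannian of lines, with $\binom{d_i}2>0$ members in a general plane. So these two surfaces have positive intersection number. By Kleiman's transversality theorem, their intersection is finite and nonempty. The moduli space thus has the expected dimension zero, and the invariant is positive. Since $c_1(l-2e_1-2e_2)=0$, this center is not admissible.
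\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:} Assume (a). Since $b_2(X)=1$, the class $c_1(X)$ is a real multiple of $[\omega]$. The multiple is positive by Theorem \ref{high}, so $X$ is Fano. A class with $c_1=0$ has zero area for a monotone form, so its invariants vanish. This gives (b).

Assume (b). By Lemma \ref{disconnected}, the center is one of those listed. Each listed center has an algebraic representative with Fano blow-up \cite{MM}, and is isotopic to it by Lemma \ref{isotopy}. So every listed center satisfies (c).

Assume (c). Then $\tX$ is deformation equivalent to a Fano threefold with a K\"ahler form. A linear path joins that form to a K\"ahler form in the class $c_1$. This gives (a). \qed

\section{The size of a blow-up}

To construct large blow-ups, we place the curve on an anticanonical K3 surface and inflate along its proper transform. Inflation is due to Lalonde and McDuff \cite{LM}. We use it in the following form.

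\begin{lemma}\label{inflation}
Let $S$ be a closed symplectic submanifold of real codimension two in $(Y,\Omega)$. Let $\varphi$ be a closed form representing the first Chern class of its normal bundle. Suppose that $\Omega|_S+t\varphi$ is symplectic for $0\le t\le T$. Then there is a path of symplectic forms in the classes $[\Omega]+t[S]$, $0\le t\le T$, starting at $\Omega$.
\end{lemma}

\begin{proof}
Choose a connection form $\alpha$ on the normal circle bundle with $d\alpha=-\varphi$. Near $S$ we may write $\Omega=\Omega|_S+d(\varrho\alpha)$, where $0\le\varrho<\varrho_0$ is the area coordinate on the normal discs. Let $\chi(\varrho)$ be nonincreasing, equal to $1$ near $0$ and equal to $0$ near $\varrho_0$. Then $\tau=-d(\chi\alpha)$ extends to a smooth closed form in the class $[S]$, and
$$\Omega+t\tau=\Omega|_S+(t\chi-\varrho)\varphi+(1-t\chi')\,d\varrho\wedge\alpha .$$
For small $\varrho_0$, this form is nondegenerate for all $0\le t\le T$.
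\end{proof}

\begin{lemma}\label{K3}
Let $X$ be Fano with $b_2=1$, let $S\in|-K_X|$ be smooth, and let $d\ge1$ and $g$ satisfy $d^2<rN(2g-2)$. Then $S$ contains a curve $C$ of type $(d,g)$ and carries a closed form $\varphi$ in the class $rH|_S-[C]$ such that $\omega|_S+t\varphi$ is symplectic for all $t\ge0$.
\end{lemma}

\begin{proof}
We use standard facts about K3 surfaces from \cite{Huy}. The class $h=H|_S$ is primitive by the Lefschetz theorem, and $h^2=rN$. We can therefore write $h=a_1+\frac{rN}2b_1$, where $(a_1,b_1)$ and $(a_2,b_2)$ are standard bases of orthogonal hyperbolic planes in $H^2(S,\bZ)$. Put
$$z=d\,b_1+a_2+(g-1)b_2 .$$
Then $z\cdot h=d$ and $z^2=2g-2$. By hypothesis, the real plane $\Pi$ spanned by $h$ and $z$ is positive definite.

Choose a very general class $v\in\Pi^\perp$ of positive square. Every integral class orthogonal to $v$ lies in $\Pi$. In particular, no $(-2)$-class is orthogonal to $\Pi\oplus\bR v$.

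The marked K3 surfaces with K\"ahler class $h$ are parametrized by the oriented positive planes in $h^\perp$ which are not orthogonal to any $(-2)$-class in $h^\perp$. This space has two components, exchanged by reversal of orientation. We can thus deform $S$, keeping $h$ K\"ahler, until its period plane is $h^\perp\cap(\Pi\oplus\bR v)$. By the theorems of Yau and Moser, $S$ carries a hyperk\"ahler triple $\omega_1,\omega_2,\omega_3$ with $\omega_1=\omega|_S$, such that $[\omega_1],[\omega_2]$ span $\Pi$ and $[\omega_3]\in\bR v$.

Let $\zeta=x_1\omega_1+x_2\omega_2$ be the combination in the class $z$. Then $x_1=d/(rN)>0$ and $x_2\ne0$. The form $\zeta$ is K\"ahler for a complex structure $I$ in the twistor family, and $\omega_1$ tames $I$ because $x_1>0$. By the choice of $v$, the Picard group of $(S,I)$ is generated by $z$. So $|z|$ contains a smooth connected curve $C$ of genus $g$ \cite{SD}. It is symplectic for $\omega_1$ and has degree $d$.

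Finally, put $\varphi=r\omega_1-\zeta$. For every $t\ge0$, the form $\omega_1+t\varphi$ is a nonzero constant combination of $\omega_1$ and $\omega_2$. It is therefore symplectic.
\end{proof}

\noindent{\bf Proof of Theorem \ref{size}:} Let $a H-a'E$ be the class of a form in the deformation class of $\tX$. Since $\gw{e}_e\ne0$, we have $a'>0$. By Lemma \ref{connected}, some $n_k$ is nonzero. So $l-re$ has positive area, which means $a>ra'$. This proves the first assertion.

Suppose that $d^2<rN(2g-2)$. By Lemma \ref{isotopy}, we may assume that the curve is the one constructed in Lemma \ref{K3}. Choose the tubular neighborhood of $C$ so that $S$ corresponds to a holomorphic subbundle of the normal bundle. The proper transform $\tilde S$ is then identified with $S$. Its class is $rH-E$, and its normal bundle has first Chern class $[\varphi]$.

Fix $T>0$. The blow-up form $\Omega=p^*\omega+\epsilon\eta$ restricts to $\omega|_S+\epsilon\eta|_{\tilde S}$. For small $\epsilon$, the forms $\Omega|_{\tilde S}+t\varphi$ are therefore symplectic for $0\le t\le T$. By Lemma \ref{inflation}, the deformation class contains forms in the classes
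$$(1+rt)H-(\epsilon+t)E,\qquad0\le t\le T .$$
As $T\to\infty$ and $\epsilon\to0$, the ratios $(\epsilon+t)/(1+rt)$ fill the interval $(0,1/r)$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{tube}:} Cut a tube of capacity $c$ at the levels $\varepsilon\in(0,c)$. This gives a path of symplectic forms on $\tX$ in the classes $H-\varepsilon E$, which are blow-up forms for small $\varepsilon$. If $c>1/r$, Theorem \ref{size} shows that the type of the curve is listed in \eqref{list}. Theorem \ref{main} then provides the isotopy. \qed

\begin{thebibliography}{HHKQ}

\bibitem[CK]{CK} Charton, I., Kessler, L., Monotone symplectic six-manifolds that admit a Hamiltonian GKM action are diffeomorphic to smooth Fano threefolds, arXiv:2308.10541.

\bibitem[Ch]{Ch} Cho, Y., Classification of six dimensional monotone symplectic manifolds admitting semifree circle actions, arXiv:1912.13172.

\bibitem[Ci]{Ci} Ciolli, G., On the quantum cohomology of some Fano threefolds and a conjecture of Dubrovin, Internat. J. Math. 16 (2005), 823--839.

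\bibitem[dW]{dW} de Weger, B. M. M., A binomial Diophantine equation, Quart. J. Math. Oxford (2) 47 (1996), 221--231.

\bibitem[EM]{EM} Eliashberg, Y., Mishachev, N., Introduction to the $h$-principle, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.

\bibitem[FP1]{FP1} Fine, J., Panov, D., Hyperbolic geometry and non-K\"ahler manifolds with trivial canonical bundle, Geom. Topol. 14 (2010), 1723--1763.

\bibitem[FP2]{FP2} Fine, J., Panov, D., Circle-invariant fat bundles and symplectic Fano 6-manifolds, J. Lond. Math. Soc. (2) 91 (2015), 709--730.

\bibitem[Ga]{Ga} Gathmann, A., Gromov-Witten invariants of blow-ups, J. Algebraic Geom. 10 (2001), 399--432; arXiv:math/9804043.

\bibitem[Go]{Go} Golyshev, V., Classification problems and mirror duality, London Math. Soc. Lecture Note Ser. 338 (2007), 88--121; arXiv:math/0510287.

\bibitem[Gr]{Gr} Gromov, M., Partial differential relations, Springer, 1986.

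\bibitem[HHKQ]{HHKQ} He, W., Hu, J., Ke, H.-Z., Qi, X., Blow-up formulae of high genus Gromov-Witten invariants in dimension six, arXiv:1402.4221.

\bibitem[H]{H} Hu, J., Gromov-Witten invariants of blow-ups along points and curves, Math. Z. 233 (2000), 709--739.

\bibitem[HLR]{HLR} Hu, J., Li, T.-J., Ruan, Y., Birational cobordism invariance of uniruled symplectic manifolds, Invent. Math. 172 (2008), 231--275.

\bibitem[Huy]{Huy} Huybrechts, D., Lectures on K3 surfaces, Cambridge Univ. Press, 2016.

\bibitem[Ir]{Ir} Iritani, H., Quantum cohomology of blowups, arXiv:2307.13555.

\bibitem[IP]{IP} Iskovskikh, V. A., Prokhorov, Yu. G., Fano varieties, Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem[LM]{LM} Lalonde, F., McDuff, D., The classification of ruled symplectic 4-manifolds, Math. Res. Lett. 3 (1996), 769--778.

\bibitem[LR]{LR} Li, A.-M., Ruan, Y., Symplectic surgery and Gromov-Witten invariants of Calabi-Yau 3-folds, Invent. Math. 145 (2001), 151--218.

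\bibitem[Li]{Li} Li, J., A degeneration formula of GW-invariants, J. Differential Geom. 60 (2002), 199--293.

\bibitem[LT]{LT} Li, J., Tian, G., Comparison of algebraic and symplectic Gromov-Witten invariants, Asian J. Math. 3 (1999), 689--728.

\bibitem[LP]{LP} Lindsay, N., Panov, D., $S^1$-invariant symplectic hypersurfaces in dimension 6 and the Fano condition, J. Topol. 12 (2019), 221--285.

\bibitem[MS]{MS} McDuff, D., Salamon, D., $J$-holomorphic curves and symplectic topology, 2nd ed., Amer. Math. Soc., 2012.

\bibitem[MT]{MT} McDuff, D., Tolman, S., Topological properties of Hamiltonian circle actions, Int. Math. Res. Pap. (2006), Art. ID 72826.

\bibitem[MM]{MM} Mori, S., Mukai, S., Classification of Fano 3-folds with $B_2\ge2$, Manuscripta Math. 36 (1981), 147--162; erratum, 110 (2003), 407.

\bibitem[OO]{OO} Ohta, H., Ono, K., Notes on symplectic 4-manifolds with $b_2^+=1$, II, Internat. J. Math. 7 (1996), 755--770.

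\bibitem[Pi]{Pi} Pint\'er, \'A., A note on the Diophantine equation $\binom x4=\binom y2$, Publ. Math. Debrecen 47 (1995), 411--415.

\bibitem[R]{R} Ruan, Y., Surgery, quantum cohomology and birational geometry, Amer. Math. Soc. Transl. Ser. 2, 196 (1999), 183--198.

\bibitem[RT]{RT} Ruan, Y., Tian, G., A mathematical theory of quantum cohomology, J. Differential Geom. 42 (1995), 259--367.

\bibitem[SD]{SD} Saint-Donat, B., Projective models of K3 surfaces, Amer. J. Math. 96 (1974), 602--639.

\bibitem[Se]{Se} Seidel, P., $\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings, Geom. Funct. Anal. 7 (1997), 1046--1095.

\end{thebibliography}
\end{document}
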